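\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Gasch\"utz Lemma for Compact Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Gasch\"utz Lemma to epimorphisms of metrisable locally compact groups with compact kernel, under a finiteness condition on chief factors. We show that neither this condition nor local compactness can be dropped.
\end{abstract}

\section{Introduction}

Write $\dd(G)$ for the smallest size of a generating set of a group $G$. In its original form, Gasch\"utz's lemma requires finiteness only of the kernel:

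\begin{lem}[Gasch\"utz \cite{Gas}]
If $f:G\to H$ is an epimorphism with finite kernel and $n\geqslant\dd(G)$, then every generating $n$-tuple of $H$ is the image of a generating $n$-tuple of $G$.
\end{lem}

Cohen and Gelander \cite{CG} proved the topological analogue when the whole group $G$ is compact and metrisable. They also showed that almost every lift generates if the kernel is connected. Later, Cohen and Vigdorovich \cite{CV} reduced the problem for connected Lie groups to their abelianisations, and Bell and Wibmer \cite{BW} proved a version for linear algebraic groups.

Here only the kernel is assumed compact. The quotient may be any metrisable locally compact group, for instance a discrete or a totally disconnected one. Approximation by Lie groups, on which \cite{CG} relies, is then unavailable: consider $(\mathbb{R}/\Z)^{\Z}\rtimes\Z^2\to\Z^2$, where the first generator acts by the shift.

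Throughout, groups are Hausdorff, homomorphisms continuous and subgroups (including commutator subgroups) closed. Generation and $\dd(G)$ are meant topologically. We use the following terms, the second item being taken from \cite{CG}. Let $f:G\to H$ be an open epimorphism with compact kernel $K$.

\begin{enumerate}
\item The \emph{lifts} of a tuple $h\in H^n$ form a coset of $K^n$, which carries the Haar probability measure.
\item The map $f$ is \emph{Gasch\"utz} (respectively \emph{super-Gasch\"utz}) if, for every generating tuple $h\in H^n$ with $n\geqslant\dd(G)$, some lift (respectively almost every lift) of $h$ generates $G$.
\item A \emph{complement} of $K$ is a subgroup $P$ with $PK=G$ and $P\cap K=1$.
\item A \emph{chief factor} of $G$ is a quotient $A/B$, where $B<A$ are normal in $G$ and no normal subgroup of $G$ lies strictly between them. It is \emph{in} $K_1/K_2$ if $K_2\leqslant B<A\leqslant K_1$.
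\item The kernel $K$ is \emph{tame} if all chief factors of $G$ in $K/K^\circ$ and in $K^\circ/[K^\circ,K^\circ]$ are finite.
\end{enumerate}

Tameness is automatic when $G$ is compact or almost connected. It also holds, whatever $G$ is, when $K$ is a Lie group, a finitely generated profinite group or a connected perfect group; see Proposition \ref{prop:tame}. Thus the following contains the main theorem of \cite{CG}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $f:G\to H$ be an open epimorphism of metrisable locally compact groups whose kernel $K$ is compact and tame. Let $h\in H^n$ generate $H$, where $n\geqslant\dd(G)$.
\begin{enumerate}
\item[(1)] Some lift of $h$ generates $G$.
\item[(2)] Almost every lift of $h$ either generates $G$ or lies in a proper subgroup of finite index. Hence $f$ is super-Gasch\"utz if and only if no proper subgroup of finite index maps onto $H$. This is the case when $K$ is connected.
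\item[(3)] The measure of the set of generating lifts is the same for all generating $n$-tuples of $H$.
\end{enumerate}
If $K^\circ$ is abelian, the same holds without local compactness.
\end{thm}

For connected kernels we obtain a zero--one law and an exact criterion, with no tameness assumption. Condition (c) is reminiscent of the main theorem of \cite{CV}.

\begin{thm}\label{thm:conn}
Let $f:G\to H$ be an open epimorphism of metrisable locally compact groups with compact connected kernel $K$. Let $h\in H^n$ generate $H$, where $n\geqslant\dd(G)$. The following are equivalent.
\begin{enumerate}
\item[(a)] Almost every lift of $h$ generates $G$.
\item[(b)] Some lift of $h$ generates $G$.
\item[(c)] Some lift of $h$ to $G/[K,K]$ generates that group.
\item[(d)] There is no $B\trianglelefteq G$ with $[K,K]\leqslant B<K$ such that every lift of $h$ to $G/B$ generates a complement of $K/B$.
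\end{enumerate}
\end{thm}

One might hope that a compact kernel always suffices in a metrisable group. This is false. The infinite chief factors that tameness excludes in a finitely generated metrisable group are the powers $C^{\Z}$, where $C$ is a finite simple group (possibly abelian) or the dual $\widehat{\Q}$ of the discrete group $\Q$. Every one of them occurs in a counterexample.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Let $C$ be a finite simple group or a nontrivial compact metrisable abelian group. There is a finitely generated group $G$ with an open normal subgroup $K\cong C^{\Z}$ such that $G\to G/K$ is not Gasch\"utz. If $C$ is finite simple or $\widehat{\Q}$, then $K$ can be made a chief factor of $G$.
\item[(b)] There is a Polish group $H$ such that the projection $H\times\mathrm{SO}(3)\to H$ is not Gasch\"utz.
\end{enumerate}
\end{thm}

Metrisability cannot be dropped either, by the example of a torus of dimension $2^{\aleph_0}$ in \cite[\S3]{CG}.

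\section{Main Theorem}

In this section $G$ is a metrisable group with $\dd(G)\leqslant n$, so it is second countable. We fix a compact normal subgroup $K$, the quotient map $f:G\to H=G/K$ and a generating tuple $h\in H^n$. Elements of the free group $F=F(a_1,\dots,a_n)$ are called words. The subgroup generated by a lift $y$ of $h$ is denoted by $P_y$.

We record three elementary facts.
\begin{itemize}
\item Since $K$ is compact, $f$ is a closed map. So $P_y\to H$ is surjective and closed, hence also open, and $P_y=G$ if and only if $K\leqslant P_y$.
\item The generating lifts form a $G_\delta$ set. If $B\leqslant K$ is normal in $G$, a random lift of $h$ is obtained by lifting at random to $G/B$ and then at random to $G$.
\item If $(A_\alpha)$ is a chain of compact normal subgroups and $P\leqslant G$, then
\begin{equation}\label{eq:chain}
PA_\alpha=G\ \text{ for all }\alpha\quad\Longrightarrow\quad P\cdot\textstyle\bigcap_\alpha A_\alpha=G,
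\end{equation}
because the sets $P\cap gA_\alpha$ are compact and nonempty for each $g\in G$.
\end{itemize}

We treat finite, abelian and semisimple kernels in turn. The first lemma is a form of Gasch\"utz's counting argument.

\begin{lem}\label{lem:count}
The measure of the set of lifts of $h$ lying in no proper subgroup of finite index does not depend on the generating $n$-tuple $h$. In particular, if $K$ is finite then $f$ is Gasch\"utz.
\end{lem}

\begin{proof}
Let $P$ have finite index. The lifts of $h$ in $P^n$ have measure $[G:P]^{-n}$ if $f(P)=H$, and there are none otherwise. By inclusion--exclusion, the measure of the lifts avoiding finitely many given subgroups of finite index is independent of $h$. There are only countably many such subgroups, so the first assertion follows by passing to the limit.

If $K$ is finite, every $P_y$ has finite index, so the lifts in question are the generating ones. Their measure is positive when $h$ is the image of a generating tuple of $G$.
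\end{proof}

If $K$ is abelian, it is an $H$-module, and its dual $\widehat K$ is a countable discrete $H$-module. For a compact $H$-module $L$, let $Z^1(L)$ be the group of continuous cocycles $H\to L$. Put
\[
\ev_h:Z^1(L)\to L^n,\qquad c\mapsto(c(h_1),\dots,c(h_n)).
\]
If the $c(h_i)$ lie in a closed submodule, then so do all values of $c$. In particular $\ev_h$ is injective. If $K$ has a complement, we may write $G=K\rtimes H$ and identify the lifts of $h$ with $K^n$. The lifts generating complements are then exactly the elements of $\ev_h(Z^1(K))$.

\begin{lem}\label{lem:ev}
Suppose $K$ is abelian and tame. If $\ev_h:Z^1(K)\to K^n$ is surjective, then so is $\ev_g$ for every generating tuple $g\in H^n$.
\end{lem}

\begin{proof}
For a word $w$, the cocycle identity expresses $c(w(h))$ as a continuous function of $\ev_h(c)$. Each $g_i$ is the limit of a sequence of words in $h$. So the endomorphism $\ev_g\circ\ev_h^{-1}$ of $K^n$ is a pointwise limit of a sequence of continuous maps. A Borel homomorphism of compact metrisable groups is continuous, so $\ev_g$ has closed image.

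If this image is proper, there are $\chi_1,\dots,\chi_n\in\widehat K$, not all zero, such that
\begin{equation}\label{eq:ann}
\textstyle\sum_i\chi_i(c(g_i))=0\qquad\text{for all }c\in Z^1(K).
\end{equation}
Let $N_1$ be the submodule generated by the $\chi_i$, and let $N_2$ be a maximal proper submodule of $N_1$. Then $V=N_2^\perp/N_1^\perp$ is a chief factor, hence finite. The $\chi_i$ induce characters of $V$, not all zero.

Every tuple in $V^n$ lifts to $(N_2^\perp)^n$, and that lift is the value of $\ev_h$ on a cocycle into $N_2^\perp$. It follows that $|Z^1(V)|=|V|^n$, and that every cocycle into $V$ lifts to a cocycle into $N_2^\perp$. By the first statement the injection $\ev_g:Z^1(V)\to V^n$ is surjective. By the second, \eqref{eq:ann} holds on $Z^1(V)$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:dich}
Suppose $K$ is abelian, and that either $K$ is connected or $\widehat K$ has no simple submodule. Then either almost every lift of $h$ generates $G$, or there is $B\trianglelefteq G$ with $B<K$ such that every lift of $h$ to $G/B$ generates a complement of $K/B$.
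\end{lem}

\begin{proof}
The lifts generating complements form a Borel set. Indeed, $P_y\cap K=1$ if and only if for every closed identity neighbourhood $V\subseteq G$ there is an identity neighbourhood $U\subseteq H$ such that $w(y)\in V$ for all words with $w(h)\in U$. Both neighbourhoods may be taken from countable bases.

For $0\neq\chi\in\widehat K$, let $B_\chi<K$ be the annihilator of the submodule generated by $\chi$. If $P_y\neq G$, then $P_y\cap K$ is a proper submodule of $K$, so it lies in some $B_\chi$. The image of $y$ then generates a complement of $K/B_\chi$.

Assume the non-generating lifts have positive measure. As $\widehat K$ is countable, there is one $\chi$ for which the lifts to $G/B_\chi$ generating complements have positive measure. Replace $G$ by $G/B_\chi$, which preserves the hypotheses. Now $G=K\rtimes H$, and $J=\ev_h(Z^1(K))$ has positive measure in $K^n$. By Steinhaus's theorem, $J$ is an open subgroup. If $K$ is connected, then $J=K^n$ and we are done.

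Otherwise, consider the finite group $J^\perp\leqslant\widehat K^n$. Since $\widehat K$ has no simple submodule, every nonzero submodule has a nonzero submodule omitting any prescribed nonzero element. So some nonzero submodule $N$ omits all nonzero entries of elements of $J^\perp$. Then $J^\perp\cap N^n=0$, which means that $J$ maps onto $(K/N^\perp)^n$. Take $B=N^\perp$.
\end{proof}

\begin{cor}\label{cor:ab}
Suppose $K$ is abelian and tame, and no proper open subgroup of $K$ is normal in $G$. Then $f$ is super-Gasch\"utz.
\end{cor}

\begin{proof}
A simple submodule of $\widehat K$ would be finite, and its annihilator would be open in $K$. So Lemma \ref{lem:dich} applies. In its second alternative, $G/B$ splits and $\ev_h$ is onto $(K/B)^n$. By Lemma \ref{lem:ev}, every lift to $G/B$ of every generating $n$-tuple of $H$ then generates a complement. This contradicts $\dd(G)\leqslant n$.
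\end{proof}

We turn to semisimple kernels, which is where local compactness is used. Until the end of Proposition \ref{prop:ss} we assume that:
\begin{itemize}
\item $G$ is locally compact and $n\geqslant2$;
\item $K=\prod_{x\in X}S_x$, where $X$ is countable and each $S_x$ is a centre-free compact connected simple Lie group;
\item $H$ is not a discrete free group with basis $h$.
\end{itemize}

Conjugation permutes the factors $S_x$, and this gives an action of $H$ on $X$. The normaliser of $S_x$ is open: if $1\neq s\in S_x$ and $g$ is near $1$, then $gsg^{-1}$ has nontrivial $x$-coordinate. Identify $S_x$ with $\Aut(S_x)^\circ$. The elements acting on $S_x$ by inner automorphisms thus form an open subgroup containing $K$. On this subgroup, conjugation defines a homomorphism $\pi_x$ to $S_x$ extending the projection $K\to S_x$.

By van Dantzig's theorem there are open subgroups $U_1\geqslant U_2\geqslant\cdots$ of $H$ such that the groups $U_j/H^\circ$ are compact and form a base at the identity of $H/H^\circ$. Say that $j$ is \emph{large for $x$} if $\pi_x$ is defined on $f^{-1}(U_j)$. This holds for all but finitely many $j$. Put
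\[
E_j=\{w\in F\mid w(h)\in U_j\}.
\]
This subgroup is commensurable with all its conjugates in $F$. It is nontrivial: otherwise $U_j=1$ by density, and $H$ would be discrete and free on $h$. For $j$ large for $x$ and $w\in E_j$, define a function on the lifts of $h$ by
\[
t_{x,w}(y)=\tr\Ad\pi_x(w(y)).
\]
The next proof uses the familiar relation between degrees of traces and translation lengths in trees; compare \cite{CM,KLSS}.

\begin{lem}\label{lem:trace}
Let $j$ be large for $x$ and $x'$, and put $E=E_j$.
\begin{enumerate}
\item[(a)] For $1\neq w\in E$, every level set of $t_{x,w}$ is null.
\item[(b)] The group $E$ is not cyclic.
\item[(c)] If $x\neq x'$ and $S_x\cong S_{x'}$, then for some $w\in E$ we have $t_{x,w}\neq t_{x',w}$ almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the Schreier graph on $X$, with an edge $(z,i)$ from $z$ to $h_iz$. A lift $y$ labels this edge by the isomorphism $S_z\to S_{h_iz}$ induced by $y_i$. For a random lift the labels are independent, and each is uniform in a fixed class of isomorphisms modulo inner automorphisms. A word $w\in E$, read from right to left, traces a loop at $x$, and $\pi_x(w(y))$ is the composite of the labels along it. So $t_{x,w}$ is a real analytic function of finitely many labels, which range over a connected manifold. It therefore suffices to show in (a) that $t_{x,w}$ is not constant, and in (c) that $t_{x,w}$ and $t_{x',w}$ are not identical.

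Identify all factors isomorphic to $S_x$ with one group $S$. Recall that $\Aut(S)=S\rtimes\Sigma$, where the finite group $\Sigma$ of pinned automorphisms centralises the image of a principal homomorphism $\iota:\mathrm{SU}(2)\to S$. For each edge $e$ between copies of $S$, exactly one possible label $\sigma_e$ lies in $\Sigma$.

Choose orthonormal bases $(v_i^+,v_i^-)$ of $\mathbb{C}^2$, for $1\leqslant i\leqslant n$, such that vectors from different bases are never orthogonal. Let $u_i(\theta)\in\mathrm{SU}(2)$ multiply $v_i^\pm$ by $\exp(\pm\sqrt{-1}\,\theta)$. Give the edges arbitrary positive integer lengths $\ell(e)$. Take a lift $y(\theta)$ which labels each edge $e=(z,i)$ between copies of $S$ by
\[
\sigma_e\cdot\iota\bigl(u_i(\ell(e)\theta)\bigr).
\]
For $1\neq w\in E$, the product of the $\sigma_e^{\pm1}$ along the loop is inner, hence trivial. Thus $\pi_x(w(y(\theta)))=\iota(M(\theta))$, where $M(\theta)$ is the corresponding product of matrices $u_i(\pm\ell(e)\theta)$.

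Let $|w|_x$ be the length of the cyclic reduction of the loop. Then $\tr M(\theta)$ is a trigonometric polynomial of degree exactly $|w|_x$. Indeed, its top coefficient is the product of the inner products of the vectors $v_i^\pm$ attached to cyclically consecutive letters $a_i^{\pm1}$, and none of these vanishes. The character of $\Ad\circ\iota$ is a polynomial of some degree $m\geqslant1$ in the trace. Hence
\begin{equation}\label{eq:deg}
\deg t_{x,w}(y(\theta))=m\,|w|_x,
\end{equation}
which proves (a).

Let $T$ be the tree with vertex set $F$ and edges $(v,a_iv)$, on which $F$ acts from the right. Every half-tree of $T$ contains the axis of a nontrivial element of $E$. Indeed, as $n\geqslant2$, it contains the axis of a conjugate of any given nontrivial element of $E$, and some positive power of that conjugate lies in $E$. This proves (b).

For (c), pull the lengths $\ell$ back to $T$ by the two maps $v\mapsto v(h)x$ and $v\mapsto v(h)x'$. We get two $E$-invariant metrics on $T$, in which $w\in E$ has translation lengths $|w|_x$ and $|w|_{x'}$. Suppose $t_{x,w}=t_{x',w}$ for all $w\in E$. Then these translation lengths agree, by \eqref{eq:deg}. For hyperbolic isometries $w,w'$ of a tree with disjoint axes $A,A'$ one has
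\[
|ww'|=|w|+|w'|+2\operatorname{dist}(A,A')
\]
(see \cite[\S1]{CM}). So the distances between disjoint axes of elements of $E$ agree in the two metrics.

Given an edge of $T$, choose two further edges at each of its endpoints, and an axis in the half-tree beyond each of these four edges. Call the axes $A_1,A_2$ at one end and $A_3,A_4$ at the other. The length of the given edge is
\[
\tfrac12\bigl(\operatorname{dist}(A_1,A_3)+\operatorname{dist}(A_2,A_4)-\operatorname{dist}(A_1,A_2)-\operatorname{dist}(A_3,A_4)\bigr).
\]
Hence the two metrics coincide, and in particular $\ell(x,1)=\ell(x',1)$. This is absurd, since $\ell$ was arbitrary.
\end{proof}

\begin{prop}\label{prop:ss}
Under the assumptions above, almost every lift of $h$ generates $G$.
\end{prop}

\begin{proof}
Write $P=P_y$, $P_j=P\cap f^{-1}(U_j)$ and $P_\infty=P\cap f^{-1}(H^\circ)$. For a finite set $Y\subseteq X$, put $S_Y=\prod_{x\in Y}S_x$ and $\pi_Y=(\pi_x)_{x\in Y}$.

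\emph{Step 1. If $j$ is large for $x$, then almost surely the elements $\pi_x(w(y))$, $w\in E_j$, are dense in $S_x$.}

The stabiliser $F_x\leqslant F$ is the fundamental group of the Schreier graph at $x$. It contains $E_j$, so it has rank at least two. Choose two edges outside a spanning tree of the component of $x$. The corresponding elements of $F_x$ act on $S_x$ as independent uniform elements of two cosets of $S_x$ in $\Aut(S_x)$.

Almost surely these two elements generate a subgroup containing $S_x$, by the following dimension count from \cite{CG}. The subgroups of a compact Lie group fall into countably many conjugacy classes \cite[Proposition 2.4]{CG}. If $Q\leqslant\Aut(S_x)$ does not contain $S_x$, the pairs lying in a conjugate of $Q$ form a smooth image of the manifold $\Aut(S_x)\times_QQ^2$. Its dimension is $\dim S_x+\dim Q<2\dim S_x$, so these pairs form a null set.

Let $C$ be the closure of the image of $E_j$ in $S_x$. Torsion elements have only countably many traces, so $C^\circ\neq1$ almost surely by Lemma \ref{lem:trace}(a). As $E_j$ is commensurable with its conjugates, $C^\circ$ is normalised by the image of $F_x$, hence by $S_x$. Thus $C=S_x$.

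\emph{Step 2. Almost surely $\pi_Y(P_j)$ is dense in $S_Y$ whenever $j$ is large for all $x\in Y$.}

By Goursat's lemma, a proper subgroup of $S_x\times S_{x'}$ mapping onto both factors is the graph of an isomorphism. Isomorphisms preserve $\tr\Ad$, so Step 1 and Lemma \ref{lem:trace}(c) settle the case $|Y|\leqslant2$. The general case follows: in a finite product of perfect groups, a subgroup mapping onto every pair of factors is the whole product, as one sees by taking iterated commutators.

\emph{Step 3. For such $y$, the group $\pi_Y(P_\infty)$ is dense in $S_Y$.}

Let $W$ be a compact identity neighbourhood in $S_Y$, and let $V$ be an identity neighbourhood in $P$ with $\pi_Y(V)\subseteq W$. Since $P\to H$ is open, for large $j$ we have $U_j\subseteq f(V)H^\circ$, so $P_j\subseteq VP_\infty$. By Step 2, $S_Y=W\,\overline{\pi_Y(P_\infty)}$. As $W$ is arbitrary, the claim follows.

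\emph{Step 4. Conclusion.}

By Step 3 the compact group $\pi_Y(P\cap K)$ is normal in $S_Y$, so it is a subproduct. Hence, if $P\neq G$, then $\pi_x(P\cap K)=1$ for some $x$. Fix $x$, an index $j$ large for $x$, and $1\neq w\in E_j$. If $\pi_x(P\cap K)=1$, then $\pi_x|_{P_j}$ descends to a homomorphism $\rho:U_j\to S_x$ such that $\rho(H^\circ)$ is dense. Moreover
\[
t_{x,w}(y)=\tr\Ad\rho(w(h)).
\]

Up to $\Aut(S_x)$, there are only countably many homomorphisms $\rho:U_j\to S_x$ with $\rho(H^\circ)$ dense. Indeed, since $S_x$ is centre-free, $\rho$ is determined by its restriction to the normal subgroup $H^\circ$. By the Gleason--Yamabe theorem, $H^\circ$ is the inverse limit of a sequence of connected Lie groups, and the restriction factors through one of them. The image of its differential is a nonzero ideal, so the differential is surjective. It is therefore determined up to $\Aut(S_x)$ by its kernel, and a finite-dimensional Lie algebra has only finitely many ideals with simple quotient.

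So $t_{x,w}(y)$ lies in a countable set which does not depend on $y$. By Lemma \ref{lem:trace}(a) this event is null, and $X$ is countable.
\end{proof}

We need some standard structure theory \cite[Chapter 9]{HM}. The commutator subgroup of a compact connected group is connected and perfect. A compact connected group modulo its centre is a product of centre-free connected simple Lie groups.

\begin{cor}\label{cor:ss}
If $G$ is locally compact and $K$ is connected and perfect, then $f$ is super-Gasch\"utz.
\end{cor}

\begin{proof}
Assume $K\neq1$. Then $G$ is not abelian, so $n\geqslant2$. Also $H$ is not discrete and free of rank $n$. Otherwise a generating $n$-tuple of $G$ would map to a basis of $H$, and so would generate a discrete complement of the open subgroup $K$.

Proposition \ref{prop:ss}, applied to $G/Z(K)$, gives $P_yZ(K)=G$ for almost every $y$. For such $y$ we have $K=(P_y\cap K)Z(K)$, and hence $K=[K,K]\leqslant P_y$.
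\end{proof}

It remains to assemble the three cases.

\begin{proof}[Proof of the Main Theorem]
Put $D=[K^\circ,K^\circ]$. We construct a strictly decreasing well-ordered series $(A_\alpha)$ of normal subgroups of $G$, from $A_0=K$ down to $1$, passing through $K^\circ$ and $D$. At limit ordinals we take intersections. Each map $G/A_{\alpha+1}\to G/A_\alpha$ will either have finite kernel or be super-Gasch\"utz. Suppose $A=A_\alpha$ has been defined.

If $A>K^\circ$, choose an open normal subgroup $M$ of $A$ with $A/M$ simple, and let $B\geqslant K^\circ$ be the intersection of its $G$-conjugates. If $A/M$ is not abelian, then $A/B$ is a product of copies of $A/M$ which $G$ permutes transitively. It is therefore a chief factor, and is finite by tameness. In this case put $A_{\alpha+1}=B$. If $A/M$ is abelian, then so is $A/B$. If instead $D<A\leqslant K^\circ$, put $B=D$, so that again $A/B$ is abelian.

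In the two abelian cases, let $A_{\alpha+1}$ be a proper open subgroup of $A$ which contains $B$ and is normal in $G$, if there is one. If there is none, put $A_{\alpha+1}=B$ and apply Corollary \ref{cor:ab}.

Finally, if $A=D\neq1$, put $A_{\alpha+1}=1$ and apply Corollary \ref{cor:ss}. This is the only use of local compactness. The series is countable because $K$ is second countable.

(1) We choose compatible generating lifts of $h$ to the groups $G/A_\alpha$ by transfinite induction. At successor steps this is possible by construction and Lemma \ref{lem:count}. At a limit step, compactness gives a tuple compatible with all earlier choices, and it generates by \eqref{eq:chain}.

(2) Suppose $P_y\neq G$. By \eqref{eq:chain} there is $\alpha$ with $P_yA_\alpha=G$ and $P_yA_{\alpha+1}\neq G$. If $A_\alpha/A_{\alpha+1}$ is finite, then $P_yA_{\alpha+1}$ is a proper subgroup of finite index. For each other $\alpha$, the set of such $y$ is null by Fubini's theorem. This proves the first assertion. For the second, recall that a subgroup of finite index contains a set of lifts of positive measure if it maps onto $H$, and contains no lift otherwise. If $K$ is connected, it lies in every subgroup of finite index, so no proper one maps onto $H$.

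(3) This follows from (2) and Lemma \ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). Assume (d). By Lemma \ref{lem:dich}, almost every lift of $h$ to $G/[K,K]$ generates. Corollary \ref{cor:ss}, applied to $G\to G/[K,K]$, and Fubini's theorem give (a).
\end{proof}

We close the section with some sufficient conditions for tameness.

\begin{prop}\label{prop:tame}
The kernel $K$ is tame in each of the following cases.
\begin{enumerate}
\item[(a)] There are arbitrarily small subgroups $N\leqslant K$, normal in $G$, with $K/N$ a Lie group. This holds if $G$ is locally compact and almost connected.
\item[(b)] The group $K/K^\circ$ is finitely generated and $K^\circ/[K^\circ,K^\circ]$ is finite-dimensional.
\item[(c)] The group $K$ is abelian or connected, and $G$ acts on $K/[K,K]$ through a virtually polycyclic group.
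\end{enumerate}
\end{prop}

\begin{proof}
(a) Given a chief factor $A/B$ in $K$, take $N$ so small that $A\not\leqslant BN$. Then $A\cap BN=B$, so $A/B$ is a Lie group. If it is totally disconnected, it is finite. If it is abelian, it has a nontrivial finite characteristic subgroup, and so is again finite. The last sentence of (a) follows from the Gleason--Yamabe theorem.

(b) The group $K/K^\circ$ has arbitrarily small characteristic open subgroups, so (a) applies to it. A chief factor in $K^\circ/[K^\circ,K^\circ]$ is dual to a simple module which is a subquotient of a torsion-free abelian group of finite rank. Such a module is finite or is $\Q^k$. The latter cannot be simple: $G$ acts through a finitely generated subgroup of $\mathrm{GL}_k(\Q)$, which preserves $\Z[1/m]^k$ for some $m$.

(c) Simple modules over the integral group ring of a virtually polycyclic group are finite, by Hall and Roseblade \cite{Hall,Ros}.
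\end{proof}

\section{Three Examples}

The three propositions of this section prove Theorem \ref{thm:sharp}. The first uses a ring without invariant basis number, as studied by Leavitt \cite{Lea}. Here lifting fails for every admissible number of generators.

\begin{prop}
Let $C\neq1$ be compact, metrisable and abelian, and let $K=C^{\Z}$. There is a finitely generated group $G$, containing $K$ as an open normal subgroup, such that for every $n\geqslant\dd(G)$ some generating $n$-tuple of $G/K$ has no generating lift. If $C$ is $\Z/p\Z$ with $p$ prime, or $\widehat{\Q}$, then $K$ can be made a chief factor.
\end{prop}

\begin{proof}
An isomorphism $K\cong K^2$ gives endomorphisms $i_0,i_1,p_0,p_1$ of $K$ with
\[
p_ai_b=\delta_{ab},\qquad i_0p_0+i_1p_1=1.
\]
The endomorphism ring of $K^2$ is generated by automorphisms. Indeed, a matrix with a single off-diagonal entry is a difference of two automorphisms, and a matrix with a single diagonal entry is a product of two such matrices. Choose automorphisms $\alpha_1,\dots,\alpha_m$ of $K$, including the shift, such that the ring $R$ generated by the $\alpha_j^{\pm1}$ contains $i_0,i_1,p_0,p_1$. Then $u\mapsto(ui_0,ui_1)$ is an isomorphism of left modules $R\to R^2$. Hence $R\cong R^r$ for all $r\geqslant1$.

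Let the free group $F_m$ act on $K$ and on $R$ through the $\alpha_j$, and put
\[
H=R\rtimes F_m,\qquad G=(K\times R)\rtimes F_m,
\]
with $H$ discrete. Choose $k\in K$ with dense orbit under the shift. The module map $R^2\to K\times R$, $(u,v)\mapsto(uk,v)$, has dense image. Since $R^2$ is a cyclic module, $\dd(G)\leqslant m+1$. Equality holds, because $m$ elements mapping to generators of $F_m$ generate a discrete subgroup meeting $K$ trivially.

For $n=m+r$, let $h$ consist of a basis of $F_m$ and an $R$-basis of $R$ with $r$ elements. It generates $H$. For every $R$-linear map $\varphi:R\to K$ and every cocycle $c:F_m\to K$, the map $(u,w)\mapsto\varphi(u)+c(w)$ is a cocycle on $H$. Thus $\ev_h$ is surjective, and every lift of $h$ generates a complement of $K$.

For the last assertion, $\widehat K$ is a vector space over a prime field with basis indexed by $\Z$. Include among the $\alpha_j$ the duals of an elementary transvection and of a diagonal matrix having every nonzero scalar as an entry (compare the modules in \cite{Hall}). Together with the shift, these generate a ring containing all matrices with finitely many nonzero entries. So $\widehat K$ is simple.
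\end{proof}

For a non-abelian kernel, changing a lift changes its action on the kernel. We neutralise this by acting on a tree.

\begin{prop}
Let $S$ be a finite non-abelian simple group. There is a $3$-generated group $G$ with an open normal subgroup $K\cong S^{\Z}$, which is a chief factor, such that some generating triple of $G/K$ has no generating lift.
\end{prop}

\begin{proof}
Let $e$ be the exponent of $S$. Let $X\subseteq\Z^2$ be the comb with spine $\Z\times\{0\}$ and teeth $\{6ei\}\times\Z$, $i\geqslant0$. Let $\alpha_0$ shift the spine by one and $\alpha_1$ shift all the teeth by one, each fixing the remaining points. They generate a transitive permutation group. Put
\[
K=S^X,\qquad W=K\rtimes\langle\alpha_0,\alpha_1\rangle,\qquad t=\alpha_0^e,\qquad s=\alpha_1^e.
\]

\emph{Rigidity.} Let $y_j\in K\alpha_j$ for $j=0,1$. Apart from its loops, the Schreier graph of $(\alpha_0,\alpha_1)$ is a tree. Working outwards from a root, we find $\kappa\in K$ such that $\kappa^{-1}y_j\kappa=\lambda_j\alpha_j$ for both $j$, with $\lambda_j\in K$ supported on the fixed points of $\alpha_j$. As $\lambda_j$ commutes with $\alpha_j$,
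\begin{equation}\label{eq:rigid}
y_0^e=\kappa t\kappa^{-1},\qquad y_1^e=\kappa s\kappa^{-1}.
\end{equation}

\emph{Blocks.} Write $j$ for the point $(ej,0)$, and call $\{6i,\dots,6i+5\}$ the $i$-th block, for $i\geqslant0$. The commutator $tst^{-1}s^{-1}$ is a product over $i\geqslant0$ of $3$-cycles on $\{6i,6i+1,s(6i)\}$. Its conjugates by $1,t,\dots,t^4$ generate $\mathrm{Alt}(7)$, acting in the same way on each block together with its point $s(6i)$. So $\langle s,t\rangle$ contains $\mathrm{Alt}(6)$, acting simultaneously on all blocks and trivially elsewhere. It also contains $t^6$, which takes each block to the next.

\emph{Terms.} A \emph{term} is an element of $F(a_0,a_1,z)$ which is a product of conjugates of $z^{\pm1}$ by words in $a_0^e,a_1^e$. Evaluating at $(\alpha_0,\alpha_1,k)$ turns a term into a map $K\to K$. These maps are closed under pointwise products, pointwise inverses and composition.

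For $k\in K$, let $k_1,\dots,k_6\in S^{\mathbb N}$ be the sequences of its entries at the six positions of the blocks. For $b\in S^{\mathbb N}$, let $[b]_{uv}\in K$ have $b$ at position $u$, $b^{-1}$ at position $v$, and $1$ elsewhere. For a suitable $3$-cycle $\tau\in\mathrm{Alt}(6)$, the element $k'=k\tau k^{-1}\tau^{-1}$ is trivial off the blocks, and on the blocks it equals
\[
(k_1k_2^{-1},\,k_2k_3^{-1},\,k_3k_1^{-1},\,1,\,1,\,1).
\]
With $\sigma=(1\,4)(5\,6)$ we get $k'\sigma k'^{-1}\sigma^{-1}=[k_1k_2^{-1}]_{14}$. As $\mathrm{Alt}(6)$ is doubly transitive, every map $k\mapsto[k_pk_q^{-1}]_{uv}$ with $p\neq q$ and $u\neq v$ is given by a term.

Put $d=k_1k_3^{-1}$ and $d'=k_2k_3^{-1}$. As coordinates of $k$ we use $d$, $d'd$, $k_3,\dots,k_6$ and the entries off the blocks. Left multiplication of $k$ by $[d']_{23}[b]_{12}[d']_{23}^{-1}$ replaces $d$ by $bd$ and $d'$ by $d'b^{-1}$. So it changes only the coordinate $d$.

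For $d=(d_0,d_1,\dots)$, put $d^+=(1,d_0,d_1,\dots)$ and $d^-=(d_1,d_2,\dots)$. The map $k\mapsto[d^+]_{12}$ is obtained from $k\mapsto[d]_{12}$ by conjugating the value by $t^6$, and $k\mapsto[d^-]_{12}$ by conjugating the argument by $t^{-6}$. Apply the multiplication above first with $b=d^{-1}$ and then with $b=d^\pm$, both computed from the original $k$. We obtain terms $\varphi$ and $\psi$ which replace $d$ by $d^+$ and $d^-$ respectively, and fix the other coordinates. Hence
\[
\psi(\varphi(k))=k\ \text{ for all }k,\qquad\varphi(\psi(k))\neq k\ \text{ if }d_0\neq1.
\]

\emph{The group.} Let $H$ be the discrete quotient of $F(a_0,a_1,z)$ by the words vanishing on all of $K\alpha_0\times K\alpha_1\times K$. It acts on $K$ via $a_j\mapsto\alpha_j$, $z\mapsto1$. Put $G=K\rtimes H$. The natural map $G\to W$ is injective on $K$. So every lift of $(a_0,a_1,z)$ satisfies the relations of $H$, and generates a discrete complement of $K$.

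It remains to generate $G$ by three elements. By \eqref{eq:rigid}, the identity $\psi(\varphi(z))=z$ holds on all of $K\alpha_0\times K\alpha_1\times K$, and so holds in $H$. Therefore $(a_0,a_1,\varphi(z))$ generates $H$.

In a transitive action on an infinite set, any finite set can be moved off any other. By Baire's theorem there is thus $k\in K$ with $d_0\neq1$ and with dense $\langle\alpha_0,\alpha_1\rangle$-orbit. Let $P$ be generated by $(a_0,a_1,k\varphi(z))$. On this triple the word $\varphi(\psi(z))z^{-1}$ has trivial image in $H$, and has image $\varphi(\psi(k))k^{-1}\neq1$ in $W$. So $P\cap K\neq1$. This subgroup is normalised by $\alpha_0,\alpha_1$ and $k$, hence by all of $W$. It is therefore a subproduct of $S^X$, and equals $K$ by transitivity. Thus $P=G$.
\end{proof}

For the last example let $S=\mathrm{SO}(3)$, with Lie algebra $\s$. The set $\Omega\subseteq S^2$ of generating pairs is open \cite{Fie}, and $S$ acts freely on it by conjugation. Invariance and equivariance below refer to conjugation. Let $\mathcal W$ be the group of uniform limits of word maps $S^2\to S$. It is closed under substitution. The next lemma is in the spirit of Thom's words which are uniformly close to the identity \cite{Thom}. Approximation of equivariant maps by words was also considered in unpublished work of E.~Lindenstrauss.

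\begin{lem}\label{lem:SW}
If $\xi:S^2\to\s$ is continuous and equivariant, with compact support in $\Omega$, then $\exp\xi\in\mathcal W$.
\end{lem}

\begin{proof}
\emph{An attracting pair.} A spherical triangle with angles $\pi/2,\pi/3,2\pi/7$ gives a pair $q$ of rotations with $q_1,q_2,q_1q_2$ of orders $2,3,7$ and with distinct axes. The abstract group $\langle q_1,q_2\rangle$ is perfect and has an element of order $7$. The list of subgroups of $\mathrm{SO}(3)$ shows that $q\in\Omega$.

Let $V$ be a small $3$-ball through $q$ transverse to its orbit, with tangent space $T$ at $q$. The differentials at $q$ of the words $a_1^2$, $a_2^3$ and $(a_1a_2)^7$ have rank one. They impose three independent linear conditions, because the axes are distinct. So their common kernel is the tangent space to the orbit, and meets $T$ trivially.

Let $R\trianglelefteq F_2$ consist of the words vanishing at $q$. Taking differentials gives a homomorphism $R\to\Hom(T,\s)$. The closure of its image is $\Ad S$-invariant. As $S$ is connected and $\s$ is nontrivial and absolutely irreducible, this closure is $\Hom(T/T_0,\s)$ for a subspace $T_0$. We have just seen that $T_0=0$. Hence $R$ has dense image, and so does $[R,F_2]$.

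By perfectness there is a pair $c$ of words in $[F_2,F_2]$ with $c(q)=q$. After multiplying its entries by elements of $[R,F_2]$, we may assume that its differential on $T$ is as small as we like. Shrinking $V$, we can write
\[
c(v)=\gamma(v)\,\bar c(v)\,\gamma(v)^{-1}\qquad(v\in V),
\]
where $\bar c:V\to V$ is a contraction fixing $q$, and $\gamma$ is smooth with $\gamma(q)=1$. The product $\gamma(v)\gamma(\bar cv)\gamma(\bar c^2v)\cdots$ converges uniformly. So on an invariant open set $B\ni q$, the iterates $c^j$ converge uniformly to an equivariant map into the orbit of $q$. Also, $c$ has zero differential at $(1,1)$. Hence $c^j\to(1,1)$ uniformly on an invariant open set $B_0\ni(1,1)$.

\emph{Local approximation.} Fix $x\in\Omega$, and choose a pair of words taking $x$ into $B$. Composing with the $c^j$, we find a compact invariant neighbourhood $N$ of $x$ and an equivariant map $\Phi$ from $N$ to the orbit of $q$, which is a uniform limit of pairs of words. Equivariant maps on $N$ correspond to arbitrary maps on the compact cross-section $Y=\Phi^{-1}(q)$.

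The closure of the word maps in $C(Y,S)$ contains the constants $q_1,q_2$, hence all constants. Its Lie algebra is a closed subalgebra of $C(Y,\s)$ which contains the constants and is $\Ad S$-invariant. Since $\Ad S$ spans $\mathrm{End}(\s)$, it has the form $A\otimes\s$, and taking brackets shows that $A$ is a closed unital subalgebra of $C(Y,\mathbb R)$. Invariance under conjugation by the coordinate maps $y_1,y_2$ puts their matrix entries in $A$. By the Stone--Weierstrass theorem, $A=C(Y,\mathbb R)$. So for every continuous equivariant $\xi$, the map $\exp\xi$ is a uniform limit of words on $N$.

\emph{Cutting off.} If $y\in S^2$ is not conjugate to $x$, then the subgroup generated by $(x_1,y_1)$ and $(x_2,y_2)$ contains $S\times1$, by Goursat's lemma. So some pair of words takes $x$ into $B$ and $y$ into $B_0$. By compactness there are pairs of words $u^1,\dots,u^r$ such that $N$ and the sets $O_l=(u^l)^{-1}(B_0)$ cover $S^2$, and every $u^l$ maps an invariant open neighbourhood $O\subseteq N$ of $x$ into $B$.

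Put $N_l=N\cup O_1\cup\dots\cup O_l$. We show by induction on $l$ that $\exp\xi$ is a uniform limit of words on $N_l$, for every continuous equivariant $\xi$ with compact support in $O$. The case $l=0$ is done.

The pairs $c^j\circ u^l$ tend to $(1,1)$ on $O_l$, and on $O$ they tend to an equivariant map $(b_1,b_2)$ into the orbit of $q$. Take commutators of their entries with words approximating $\exp\xi$ on $N_{l-1}$. This shows that $[b_i,\exp\xi]$, extended by $1$ outside $O$, is a uniform limit of words on $N_l$. For any two such maps $\xi_1,\xi_2$, the same then holds for
\[
\lim_{m\to\infty}\bigl([b_1,\exp(\xi_1/m)]\,[b_2,\exp(\xi_2/m)]\bigr)^m=\exp\sum_i(\Ad b_i-1)\xi_i.
\]
The pair $(b_1,b_2)$ has no common nonzero fixed vector in $\s$, so $\sum_i(\Ad b_i-1)(\Ad b_i-1)^*$ is invertible on $O$. Hence every $\xi$ under consideration has the form $\sum_i(\Ad b_i-1)\xi_i$, and the induction is complete.

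This proves the lemma for $\xi$ supported near one orbit. The general case follows from an invariant partition of unity $(\rho_j)$, since $\exp\xi=\prod_j\exp(\rho_j\xi)$.
\end{proof}

\begin{prop}
Let $H$ be the closure of the word maps in the Polish group $C(\Omega,S)$, with the compact-open topology. Then $H\times S$ is $2$-generated, but the generating pair $h$ of coordinate maps has no generating lift to $H\times S$.
\end{prop}

\begin{proof}
A lift of $h$ is given by a pair $y\in S^2$. If $y\notin\Omega$, the lift does not project to generators of $S$. If $y\in\Omega$, it lies in the graph of the homomorphism $H\to S$ given by evaluation at $y$. So no lift generates.

Consider a smooth invariant vector field with compact support in $\Omega$. By Lemma \ref{lem:SW}, its flow has coordinates in $\mathcal W$ for small times, and hence for all times by composition. As the action on $\Omega$ is free, such fields span every tangent space of $\Omega$, and may be supported arbitrarily close to the given orbit.

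Follow a path from a point $z_0\in\Omega$ until it first leaves $\Omega$, at a point $z_\infty$. Choose successive points $z_j\in\Omega$ on the path, tending to $z_\infty$. By composing finitely many flows, we get equivariant homeomorphisms $\psi_j$ with $\psi_j(z_j)=z_{j-1}$, supported within distance $1/j$ of the orbit of the segment between these points. Each compact subset of $\Omega$ meets only finitely many of the supports.

Put $\varphi_j=\psi_1\circ\dots\circ\psi_j$. On each compact subset of $\Omega$ this sequence is eventually constant, so it has a limit $\varphi\in H^2$. The point $z_0$ is not in $\varphi(\Omega)$. Indeed, $\varphi(y)=z_0$ would force $y=z_j$ for all large $j$, and so $y=z_\infty$.

The pair $\varphi$ generates $H$. For on a given compact set it agrees with some $\varphi_j$, and $\varphi_j^{-1}$ has coordinates in $\mathcal W$, so words in $\varphi$ approximate $h$ there.

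We claim that $(\varphi,z_0)$ generates $H\times S$. The subgroup $P$ it generates maps onto $H$, and $P\cap S$ is normal in $S$. If $P$ were proper, it would therefore be the graph of a continuous homomorphism $\rho:H\to S$ with $\rho(\varphi)=z_0$. This has dense image, so $y=\rho(h)$ lies in $\Omega$. Then $\rho$ is evaluation at $y$, as the two agree on $h$. Hence $\varphi(y)=z_0$, a contradiction.
\end{proof}

\end{document}
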